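\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{constr}[theorem]{Construction}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\DM}{\mathrm{DM}_{\et}}
\newcommand{\DMo}{\mathrm{DM}^1_{\et}}
\newcommand{\hD}{\widehat{\mathcal{D}}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\RG}{\mathrm{R}\Gamma}
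\newcommand{\mot}{\mathsf{M}}
\newcommand{\real}{\mathrm{real}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\colim}{colim}

\title{\'Etale $1$-motives and the derived category of their heart}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We show that the motivic t-structure exists on \'etale $1$-motives over any quasi-compact quasi-separated scheme, with coefficients in any regular ring, and we determine when $1$-motives form the bounded derived category of its heart. Over a noetherian scheme and with coefficients that are not torsion, this happens exactly in dimension at most one. It also happens over every valuation ring, so that in any dimension it is true locally for the cdh topology. The obstruction to a global equivalence comes from loops in the exceptional curves of normal surfaces.
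\end{abstract}

\section*{Introduction}

The motives of curves are a part of Voevodsky's theory on which the conjectural picture of mixed motives can be tested. Over a field, this picture is complete.

\begin{theorem*}(\cite{orgo,bvk})
Let $k$ be a perfect field of characteristic exponent $p$. The category $\DMo(k,\Z)$ of geometric \'etale $1$-motives has a bounded t-structure, and it is the bounded derived category of its heart. This heart consists of Deligne $1$-motives with torsion, with $p$ inverted.
\end{theorem*}

Thus a t-structure exists, and its heart determines the whole category. The first of these two assertions was extended to base schemes by Pepin Lehalleur and by Vaish when the coefficients are rational.

\begin{theorem*}(\cite{plh,plh2,vaish})
If $S$ is excellent, noetherian, of finite dimension and has resolution of singularities by alterations, then $\DMo(S,\Q)$ has a bounded t-structure for which pullbacks and $\ell$-adic realizations are t-exact.
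\end{theorem*}

Integral coefficients were treated by Ruimy, first for $0$-motives in \cite{AM1}, and then for $1$-motives.

\begin{theorem*}(\cite[Corollary~5.4]{ruimy})
Suppose that $S$ is a Dedekind scheme or a noetherian $\Q$-scheme of finite dimension, and that $\Lambda$ is a localization of $\Z$. Then $\DMo(S,\Lambda)$ has a t-structure for which pullbacks and $\ell$-adic realizations are t-exact.
\end{theorem*}

The restriction on $S$ comes from the use of a good reduction criterion for abelian varieties, which fails on the affine plane in positive characteristic.

These results leave the second assertion open. Writing $\MM(S,\Lambda)$ for the heart, it asks whether the canonical functor
\[\real\colon \D^b(\MM(S,\Lambda))\to \DMo(S,\Lambda)\]
is an equivalence. One could hope that this is always so, since the analogous statement for constructible sheaves on a variety holds in every dimension by a theorem of Nori \cite{nori}. We will see that it is true over Dedekind schemes and false over the affine plane. More precisely, we remove the hypothesis on $S$ from Ruimy's theorem, we find the exact condition on a noetherian ring $\Lambda$, and we decide whether $\real$ is an equivalence for every noetherian scheme. Here is how the argument is divided.

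\subsection*{The motivic t-structure with integral coefficients}
We begin with $\Lambda=\Z$ and an arbitrary base (Theorem~\ref{integral}). The idea of combining the rational t-structure with the rigidity theorem is suggested in \cite{plh} and used in \cite{AM1,ruimy}. We lift rational objects one stratum at a time, which makes good reduction criteria unnecessary.

\subsection*{Regular rings of coefficients}
For any ring $\Lambda$, the category $\Ind\DMo(S,\Lambda)$ then inherits a t-structure. The question is whether its truncations preserve compact objects.

\begin{theorem*}(Theorem~\ref{regular})
Let $\Lambda$ be noetherian. The motivic t-structure restricts to $\DMo(S,\Lambda)$ if and only if $\Lambda[1/p]$ is regular for every residue characteristic exponent $p$ of $S$.
\end{theorem*}

Extension of scalars along a smooth algebra is known to preserve bounded t-structures with noetherian heart (see \cite[Theorem~3.1]{wei}). To reach all regular rings, we use the structure of $1$-motives over a field.

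\subsection*{Effaceable classes}
By \cite{bbd}, the functor $\real$ is an equivalence exactly when the maps $M\to N[n]$ between objects of the heart can be killed by epimorphisms. We reduce this condition to rational coefficients, and we show that it can be checked on local rings and after an integral cover.

\subsection*{\texorpdfstring{$1$}{1}-motives over a valuation ring}
The main positive result is the following.

\begin{theorem*}(Theorem~\ref{valuation})
If $\Lambda$ is regular, the functor $\real$ is an equivalence over every valuation ring.
\end{theorem*}

The point is that an injective ind-$1$-motive at the generic point has no higher $1$-motivic direct images. As in \cite{plh2}, we study the degeneration of a Jacobian through models of the curve and alterations. We take the colimit over all curves and all their models at once, and the computation then only involves vertical divisors.

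\subsection*{The derived category of the heart}
Over a normal scheme the unit turns out to be an injective object of $\MM(S,\Q)$. On the other hand, a loop in the exceptional curve over a normal surface singularity gives a non-zero map $\Q\to\Q[2]$. Such classes are familiar from negative K-theory \cite{weibel} and from the theory of Artin motives \cite{az}. We produce one above any noetherian scheme of dimension at least two, and this completes the proof of our main result.

\begin{mainthm}(Theorems~\ref{regular}, \ref{valuation}, \ref{dimension} and \ref{cdh})
Let $S$ be a quasi-compact quasi-separated scheme and let $\Lambda$ be a regular ring.
\begin{enumerate}
\item The motivic t-structure restricts to a bounded t-structure on $\DMo(S,\Lambda)$. Pullbacks and $\ell$-adic realizations are t-exact.
\item Suppose that $S$ is noetherian. Then
\[\real\colon \D^b(\MM(S,\Lambda))\to \DMo(S,\Lambda)\]
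is an equivalence if and only if $\dim S\leqslant 1$ or $\Lambda\otimes\Q=0$. In all other cases it is neither full nor essentially surjective.
\item The functor $\real$ is an equivalence over every valuation ring. If $S$ is noetherian of finite dimension, then $\DMo(-,\Lambda)$ is the cdh sheafification of $\D^b(\MM(-,\Lambda))$ on $S$-schemes of finite type.
\end{enumerate}
\end{mainthm}

The t-structure in (1) is that of \cite{ruimy} whenever the latter is defined (Proposition~\ref{comparison}).

\section*{Notations and conventions}

We work with $\infty$-categories and index t-structures cohomologically. We write $\map$ for mapping complexes. Unadorned tensor products are derived and taken over $\Z$. We put $M_\Q=M\otimes\Q$, and $M/m$ is the cone of multiplication by $m$. All schemes are \textbf{quasi-compact and quasi-separated}. Smooth and quasi-finite morphisms are separated and of finite presentation. Rings are commutative. Regular rings are noetherian, so that their finitely generated modules are perfect.

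Let $S$ be of finite type over $\Z$. We denote by $\DM(S,\Lambda)$ the category of \'etale motives, as in \cite{ruimy,rt}, and we put $\mot(X)=f_\sharp\Lambda_X$ for $f\colon X\to S$ smooth. The $\mot(X)(n)$ generate the thick subcategory of \emph{geometric} motives. The $\mot(X)$ with $X$ of relative dimension at most $1$ generate the thick subcategory $\DMo(S,\Lambda)$ of \emph{$1$-motives}.

For general $S$, we define these two small categories as colimits over all maps from $S$ to schemes of finite type over $\Z$. By \cite[Theorem~3.5]{rt} and spreading out, this gives the usual categories when $S$ has finite dimension. They turn cofiltered limits of schemes with affine transition maps into colimits, a property that we call \emph{continuity}. They only depend on $S_{\mathrm{red}}$, and there is a \emph{localization} triangle $j_!j^*\to\mathrm{id}\to i_*i^*$ for each quasi-compact open immersion $j$ with closed complement $i$. We write $\RG(X,\Q(n))=\map(\Q_X,\Q_X(n))$ and denote its cohomology by $\HH^*(X,\Q(n))$.

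Besides the six functors, we use the following known results. In (F1)--(F5) the base is of finite type over $\Z$, unless it is said to be a field.

\begin{itemize}
\item[(F1)] If $f$ is quasi-finite, $f_!$ preserves $1$-motives \cite[Proposition~3.3]{ruimy}. If $f\colon X\to S$ is proper with fibers of dimension at most $1$, then $f_*\Q_X(1)$ is a $1$-motive \cite[Proposition~1.28]{plh}. A geometric motive is dualizable on a dense open subset \cite[Corollary~3.7]{rt}. Geometric motives form a cdh sheaf of $\infty$-categories, and an h-sheaf if $\Lambda=\Q$ \cite[Section~5]{rt}.

\item[(F2)] If $M$ is geometric, then $\map(M,N)\otimes\Q\simeq\map(M,N_\Q)$ for all $N$, and $M_\Q$ is compact \cite[Propositions~3.1 and~3.8]{rt}.

\item[(F3)] (Rigidity: \cite[Theorem~3.1]{bh}, \cite[Proposition~A.3.4]{em}, \cite[Section~3]{rt}.) The motives $M$ with $M\otimes\Z[1/\ell]=0$ are identified with the complexes of \'etale sheaves on $S[1/\ell]$ with $\ell$-primary torsion cohomology, and $\DM(S,\Z/\ell^r)=\D(S[1/\ell]_\et,\Z/\ell^r)$. If $M\in\DM(S,\Z)$ is geometric, $M/\ell^r$ is bounded and constructible. The realization $\rho_\ell$, with values in constructible $\Z_\ell$-complexes on $S[1/\ell]$, is monoidal, commutes with pullbacks and with $f_!$, and satisfies $\rho_\ell(M)/\ell^r=M/\ell^r$ \cite[Section~7.2]{em}. The $\rho_\ell$ are jointly conservative on $1$-motives, integrally and rationally \cite[Proposition~3.4]{ruimy}.

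\item[(F4)] A \emph{Deligne $1$-motive with torsion} is a complex $\bM=[L\to G]$ in degrees $0$ and $1$, where $L$ is a locally constant sheaf of finitely generated abelian groups and $G$ is an extension of an abelian scheme by a torus. We call it \emph{free} if $L$ is torsion-free. Its image $\Phi(\bM)$ in $\DM(S,\Z)$ is a $1$-motive whose formation commutes with pullbacks \cite[Proposition~2.5 and Theorem~3.5]{ruimy}.

\item[(F5)] The category $\DMo(S,\Q)$ has a bounded t-structure whose heart contains the $\Phi(\bM)_\Q$ and for which pullbacks and the $\rho_\ell$ are t-exact \cite[Theorem~4.1]{plh2}. In particular, exactness statements can be checked on realizations. Over a field, the heart is the category of Deligne $1$-motives up to isogeny, which has finite length, and $\Hom(M,N[n])=0$ for $M,N$ in the heart and $n\geqslant2$ (\cite{orgo}, \cite[Proposition~3.7]{plh2}).

\item[(F6)] (\cite[Section~11]{ayo14}, \cite[Appendix~B]{plh}.) Let $Y$ be noetherian of finite dimension. Then $\HH^0(Y,\Q)=\Q^{\pi_0(Y)}$, and line bundles have Chern classes in $\HH^2(Y,\Q(1))$, which realize to the usual ones. If $Y$ is regular, then $\RG(Y,\Q)$ lies in degree $0$ and $\RG(Y,\Q(1))=\RG_{\mathrm{Zar}}(Y,\mathbb{G}_m)_\Q[-1]$, naturally in $Y$. In that case, for $Z\subseteq Y$ closed and nowhere dense, $\RG_Z(Y,\Q(1))[2]$ is therefore the space of $\Q$-divisors supported on $Z$, placed in degree $0$.
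\end{itemize}

A bounded t-structure on a small stable $\infty$-category $\mathcal{C}$ extends to a right complete t-structure on $\Ind\mathcal{C}$, with heart $\Ind(\mathcal{C}^\heartsuit)$, whose truncations commute with filtered colimits \cite[Proposition~2.13]{agh}.

\section{The motivic t-structure with integral coefficients}

In this section we construct the t-structure for $\Lambda=\Z$ and show that its heart has enough torsion-free objects. The scheme $S$ is of finite type over $\Z$ until the end of the proof of Lemma~\ref{lattices}.

\begin{definition}\label{deft}
Let $M\in\DMo(S,\Z)$. We write $M\leqslant0$ if $M_\Q$ and all the $M/\ell$, for $\ell$ prime, lie in degrees $\leqslant0$. We write $M\geqslant0$ if $M_\Q$ lies in degrees $\geqslant0$ and all the $M/\ell$ lie in degrees $\geqslant-1$. We call $M$ \emph{flat} if $M_\Q$ and all the $M/\ell$ lie in degree $0$, and \emph{torsion} if $M_\Q=0$. An \emph{isogeny} is a map with torsion cone.
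\end{definition}

\begin{theorem}\label{integral}
Definition~\ref{deft} gives a bounded t-structure on $\DMo(S,\Z)$. Pullbacks, the functors $f_!$ for $f$ quasi-finite, and the $\rho_\ell$ are t-exact. The heart consists of the iterated extensions of objects $i_!\Phi(\bM)$, where $i$ is an immersion and $\bM$ is a Deligne $1$-motive with torsion.
\end{theorem}

\begin{proof}
Let $M\leqslant0$ and $N\geqslant1$. The complex $\map(M,N)/\ell=\map_{\F_\ell}(M/\ell,N/\ell)$ lies in degrees $\geqslant0$, so $\Hom(M,N)$ has no $\ell$-torsion. This group vanishes rationally by (F2) and (F5), hence it is zero.

Now let $M$ be arbitrary. By Lemma~\ref{lattices} below and (F2), there is a map $A\to M$ with $A\leqslant0$ which identifies $A_\Q$ with $\tau^{\leqslant0}(M_\Q)$. Let $M'$ be its cone. For the same reason there is an isogeny $M'\to B$ with $B\geqslant1$. Its fiber $T$ is torsion. By Lemma~\ref{torsion} below, the usual truncation of complexes of sheaves gives a triangle of $1$-motives $T'\to T\to T''$ with $T'\leqslant0$ and $T''\geqslant1$. The cone $M''$ of $T'\to M'$ is an extension of $B$ by $T''$, so $M''\geqslant1$. The fiber of $M\to M''$ is an extension of $T'$ by $A$, so it is $\leqslant0$. We thus have a t-structure. It is bounded because $A$, $B$ and $T$ are, and it is the usual one on torsion objects. Pullbacks and the $f_!$ are t-exact because they are so rationally and modulo $\ell$.

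The flat objects are the objects of the heart on which every non-zero integer is a monomorphism. The $i_!\Phi(\bM)$ lie in the heart by the two lemmas. Conversely, let $M$ be in the heart. Lemma~\ref{lattices} gives an isogeny $F\to M$ where $F$ is an iterated extension of objects $i_!\Phi(\bM)$ with $\bM$ free. It is a monomorphism as $F$ is flat. Its cokernel is a finite sum of constructible sheaves, hence an iterated extension of objects $i_!\Phi([L\to0])$ with $L$ finite. This describes the heart. Finally $\rho_\ell(F)$ lies in degree $0$ because its reduction modulo $\ell$ does, so $\rho_\ell(M)$ lies in degree $0$.
\end{proof}

\begin{lemma}\label{torsion}
The torsion $1$-motives are the finite sums $\bigoplus_\ell T_\ell$, where $T_\ell$ is a bounded complex on $S[1/\ell]$ with constructible $\ell$-primary cohomology.
\end{lemma}

\begin{proof}
By (F2), a torsion $1$-motive $T$ is killed by an integer $m\geqslant 1$. It is then a retract of $T/m$, and (F3) applies. For the converse, (F1) and d\'evissage reduce us to a local system $T$ of $\F_\ell$-vector spaces on a connected scheme. Let $e$ be the finite \'etale cover given by an $\ell$-Sylow subgroup of its monodromy group. Then $T$ is a retract of $e_!e^*T$, which is an iterated extension of copies of $e_!\Z/\ell$.
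\end{proof}

\begin{lemma}\label{lattices}
The objects $i_!\Phi(\bM)$ with $i$ an immersion and $\bM$ free are flat. Any $E\in\DMo(S,\Q)$ which lies in degrees $[a,b]$ is the rationalization of an iterated extension of objects $i_!\Phi(\bM)[-n]$ with $\bM$ free and $a\leqslant n\leqslant b$.
\end{lemma}

\begin{proof}
If $\bM=[L\to G]$ is free, $\Phi(\bM)/\ell$ is an extension of the sheaf $L/\ell L$ by the sheaf of $\ell$-torsion points of $G$. This gives the first claim.

The objects $E$ for which the conclusion of the second claim holds are closed under extensions. Indeed, any map $\delta\colon M''_\Q\to M'_\Q[1]$ has a non-zero multiple which is defined integrally, and this multiple has the same fiber as $\delta$ up to isomorphism. We may therefore assume that $E$ is in the heart. By localization and noetherian induction, it is enough to have $E\simeq\Phi(\bM)_\Q$ on a non-empty open subset of $S_{\mathrm{red}}$. This holds at a generic point by (F5), and both $\bM$ and the isomorphism spread out.
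\end{proof}

Since pullbacks are t-exact, we obtain bounded t-structures on $\DMo(S,\Z)$ and $\DMo(S,\Q)$ for \emph{every} scheme $S$ by passing to the colimit. We denote their hearts by $\MM(S,\Z)$ and $\MM(S,\Q)$. We still call $F\in\MM(S,\Z)$ flat if all non-zero integers are monomorphisms on it. Then $W\mapsto F\otimes W$ is an exact functor from abelian groups to $\Ind\MM(S,\Z)$. By continuity, every object of $\MM(S,\Q)$ is the rationalization of a flat object.

\begin{lemma}\label{flatcover}
For any scheme $S$, every $M\in\MM(S,\Z)$ is a quotient of a flat object.
\end{lemma}

\begin{proof}
We may assume $S$ to be of finite type over $\Z$. Choose an isogeny from $M$ to a flat object, and an integer $m\geqslant1$ which kills its kernel. The image $mM$ of multiplication by $m$ is isomorphic to the image of this isogeny, so it is flat. By Lemma~\ref{torsion}, there is an epimorphism $e_!\Z\to M/mM$ with $e$ \'etale. The fiber product $M\times_{M/mM}e_!\Z$ surjects onto $M$. It is an extension of $e_!\Z$ by $mM$, hence it is flat.
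\end{proof}

\section{Regular rings of coefficients}

We now extend scalars from $\Z$ to a ring $\Lambda$. We determine when the t-structure survives, and we compare it with that of \cite{ruimy}.

\begin{definition}
Let $\hD(S,\Lambda)$ be the category of $\Lambda$-modules in $\Ind\DMo(S,\Z)$. Its \emph{motivic t-structure} is the one for which the forgetful functor to $\Ind\DMo(S,\Z)$ is t-exact.
\end{definition}

Its heart is the category of $\Lambda$-modules in $\Ind\MM(S,\Z)$, and pullbacks are t-exact. Its compact objects form the thick subcategory generated by the $M\otimes\Lambda$ with $M\in\DMo(S,\Z)$, so they are bounded.

\begin{lemma}
The category of compact objects of $\hD(S,\Lambda)$ is $\DMo(S,\Lambda)$.
\end{lemma}

\begin{proof}
We may assume $S$ to be of finite type over $\Z$. We have to show that for integral $1$-motives $M$ and $N$, the map $\map(M,N)\otimes\Lambda\to\map(M,N\otimes\Lambda)$, computed in $\DM(S,\Z)$, is an equivalence. Rationally this is (F2). Modulo $\ell$, the complex $\Lambda/\ell$ is a sum of copies of $\F_\ell$ and $\F_\ell[1]$. We conclude by (F3), as maps out of a bounded constructible complex commute with uniformly bounded sums.
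\end{proof}

\begin{theorem}\label{regular}
Let $S$ be a scheme and let $\Lambda$ be a noetherian ring. The motivic t-structure restricts to $\DMo(S,\Lambda)$ if and only if $\Lambda[1/p]$ is regular for every residue characteristic exponent $p$ of $S$. The restriction is then bounded, and pullbacks and $\ell$-adic realizations are t-exact.
\end{theorem}

\begin{proof}
In the last sentence, only the claim on realizations remains to be seen. The realization with coefficients $\Z_\ell\otimes\Lambda$ is obtained by extending $\rho_\ell$ to ind-objects, with values in complexes of pro-\'etale sheaves, and taking $\Lambda$-modules. It is t-exact because $\rho_\ell$ is.

Suppose that the t-structure restricts. For a finitely generated $\Lambda$-module $W$, the object $\Z_S\otimes W$ is the cokernel of a map $\Lambda_S^a\to\Lambda_S^b$, so it is compact. Let $\bar s$ be a geometric point of characteristic exponent $p$. We have $\map(\Z_{\bar s},\Z_{\bar s})=\Z[1/p]$ by \cite[Lemma~4.2]{rt}. Hence the colimit-preserving functor $\D(\Lambda[1/p])\to\hD(\bar s,\Lambda)$ is fully faithful and reflects compactness. So $W[1/p]$ is perfect for every $W$, and $\Lambda[1/p]$ is regular.

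For the converse we may assume that $\Lambda$ is regular. This is automatic unless all the points of $S$ have the same positive characteristic $p$, in which case $p$ is invertible in $\DMo(S,\Z)$ and we may invert it in $\Lambda$. Let $M\in\DMo(S,\Lambda)$. We must show that $\tau^{\leqslant0}M$ is compact, and by continuity we may take $S$ of finite type over $\Z$. By localization and noetherian induction, we may replace $S$ with any non-empty open subset of $S_{\mathrm{red}}$. In particular we take $S$ integral, with generic point $\eta$. By Lemma~\ref{field} below and continuity, after shrinking $S$ there is a triangle $A\to M\to B$ of compact objects which restricts to the truncation triangle at $\eta$. After shrinking again, (F1) lets us assume that $A$ and $B$ belong to the thick subcategory generated by the $N\otimes\Lambda$ with $N\in\DMo(S,\Z)$ dualizable.

Let $\mathcal{L}\subseteq\MM(S,\Z)$ consist of the objects all of whose $\ell$-adic realizations are lisse sheaves. It is closed under kernels, cokernels and extensions, and it contains the cohomology objects of dualizable $1$-motives. The underlying objects of $A$ and $B$ are thus filtered colimits of $1$-motives with cohomology in $\mathcal{L}$, so that $\HH^q(A)$ and $\HH^q(B)$ belong to $\Ind\mathcal{L}$. Each $S[1/\ell]$ is empty or irreducible with generic point $\eta$. Hence the exact functor $\eta^*$ is conservative on $\mathcal{L}$ by (F3). It is therefore faithful on $\mathcal{L}$, and so it detects zero objects of $\Ind\mathcal{L}$. It follows that $\HH^q(A)=0$ for $q>0$ and $\HH^q(B)=0$ for $q\leqslant0$. As $A$ and $B$ are bounded, $\tau^{\leqslant0}M=A$.
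\end{proof}

\begin{lemma}\label{field}
If $k$ is a field and $\Lambda$ is regular, the truncations of $\hD(k,\Lambda)$ preserve compact objects.
\end{lemma}

\begin{proof}
Let $\mathcal{B}$ consist of the objects of the heart all of whose subobjects are compact in $\hD(k,\Lambda)$. This is a Serre subcategory. We claim that $F\otimes W\in\mathcal{B}$ when $F\in\MM(k,\Z)$ is flat and $W$ is a finitely generated $\Lambda$-module. Flat objects generate $\DMo(k,\Z)$ by Lemma~\ref{flatcover}. So the claim implies that the compact objects are exactly the bounded objects with cohomology in $\mathcal{B}$, which proves the lemma.

By noetherian induction, we may assume that $W=R$ is an integral quotient ring of $\Lambda$ and that the claim holds for $R/fR$ whenever $f\neq0$. Let $N\subseteq F\otimes R$ be a subobject.

Suppose first that $R$ has characteristic $\ell>0$. If $\ell$ is zero in $k$, then $F\otimes R=0$. Otherwise, the objects of $\Ind\MM(k,\Z)$ killed by $\ell$ are the discrete Galois modules over $\F_\ell$. Thus $N$ is a finitely generated $R$-module with an action of a finite Galois group $G$. Let $H$ be an $\ell$-Sylow subgroup. Then $N$ is a retract of the module induced from its restriction to $H$. The augmentation ideal of $\F_\ell[H]$ is nilpotent, so this induced module has a finite filtration with graded pieces $\Z[G/H]\otimes W'$, where the $W'$ are finitely generated $\Lambda$-modules. These are compact since $W'$ is perfect.

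Suppose now that the fraction field $E$ of $R$ has characteristic $0$. Any quotient of $F_\Q$ is induced by a map from $F$ to a flat object, and the kernel and image of this map are flat. By induction on the length, we may therefore assume that $F_\Q$ is simple. Then $D=\End(F_\Q)$ is a finite dimensional division algebra over $\Q$. The object $F\otimes E$ is a sum of copies of $F_\Q$, and its $E$-stable subobjects correspond to the right ideals of the semisimple algebra $D\otimes E$. Hence $N\otimes_RE$ is the image of an idempotent $e\in D\otimes E$.

Choose $f\neq0$ in $R$ such that $u=fe$ is an endomorphism of $F\otimes R\subseteq F\otimes E$. The map $F\to(F\otimes R)/N$ induced by $u$ vanishes after tensoring the target with $E$ over $R$. Since $F$ is compact, we get $\im(u)\subseteq N$ after replacing $f$ with a multiple. Put $N'=\im(f-u)$. We have $N\cap N'=0$, because $N\subseteq\im(e)$ and $N'\subseteq\ker(e)$. Moreover $(F\otimes R)/(N\oplus N')$ is a quotient of $F\otimes R/fR$, so it is compact. As $F\otimes R$ is compact, so are $N\oplus N'$ and $N$.
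\end{proof}

From now on $\Lambda$ is regular, and $\MM(S,\Lambda)$ is the heart of $\DMo(S,\Lambda)$. For $\Lambda=\Q$ this agrees with the earlier notation, since $F_\Q$ lies in the new heart whenever $F$ is flat.

\begin{proposition}\label{comparison}
Let $S$ be noetherian of finite dimension and let $\Lambda$ be flat over $\Z$. The t-structure of Theorem~\ref{regular} is the restriction of the ordinary motivic t-structure of \cite[Definition~4.1]{ruimy}.
\end{proposition}

\begin{proof}
The latter lives on the localizing subcategory $\mathcal{E}$ of $\DM(S,\Lambda)$ generated by $1$-motives, and is generated by the $e_!\Phi(\bM)\otimes\Lambda$ with $e$ \'etale. These generators descend to schemes of finite type over $\Z$, so they lie in $\MM(S,\Lambda)$ by Theorem~\ref{integral}. Hence the inclusion of $\DMo(S,\Lambda)$ in $\mathcal{E}$ is left t-exact. Again by Theorem~\ref{integral}, $\hD(S,\Lambda)^{\leqslant0}$ is generated under colimits and extensions by the pullbacks of objects $i_!\Phi(\bM)\otimes\Lambda$ from schemes of finite type over $\Z$. These lie in $\mathcal{E}^{\leqslant0}$, because $i_!$ and pullbacks are right t-exact by \cite[Proposition~4.4]{ruimy}. So the colimit-preserving functor $\hD(S,\Lambda)\to\mathcal{E}$ is right t-exact.
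\end{proof}

\section{Effaceable classes}

Our next task is to study how the comparison with the derived category depends on $\Lambda$ and on $S$. By the universal property of the bounded derived category \cite[Corollary~7.4.12]{bckw}, the inclusion of the heart extends to a t-exact functor
\[\real\colon\D^b(\MM(S,\Lambda))\to\DMo(S,\Lambda),\]
which is natural in $S$.

\begin{definition}
The pair $(S,\Lambda)$ \emph{satisfies $(E_n)$} if for all $M,N\in\MM(S,\Lambda)$ and every $\alpha\colon M\to N[n]$, there is an epimorphism $u\colon M'\to M$ in $\MM(S,\Lambda)$ with $\alpha u=0$. We then say that $u$ \emph{kills} $\alpha$.
\end{definition}

Condition $(E_1)$ always holds. By \cite[Proposition~3.1.16]{bbd} and its dual, the following are equivalent: $\real$ is an equivalence; $(E_n)$ holds for all $n\geqslant2$; for all $n\geqslant2$, every $\alpha$ as above is killed by a monomorphism $N\to N'$.

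\begin{proposition}\label{coefficients}
Let $n\geqslant2$. The pair $(S,\Lambda)$ satisfies $(E_n)$ if and only if $\Lambda_\Q=0$ or $(S,\Q)$ satisfies $(E_n)$.
\end{proposition}

\begin{proof}
Assume one of the last two conditions, and let $\alpha\colon M\to N[n]$ be given with coefficients $\Lambda$. By Lemma~\ref{flatcover}, $M$ is the filtered union of the images of maps $F\otimes\Lambda\to M$ with $F$ flat. As $M$ is compact, one of these is an epimorphism, so we may assume that $M=F\otimes\Lambda$. By adjunction and compactness, $\alpha$ then comes from a map $\alpha_0\colon F\to N_0[n]$ and a map $N_0\to N$, with $N_0\in\MM(S,\Z)$. It suffices to kill $\alpha_0$ by an epimorphism, for we can then make its source flat and tensor it with $\Lambda$.

If $\Lambda_\Q=0$, we can choose $\alpha_0$ to be a torsion class, and Lemma~\ref{killtorsion} below applies. Otherwise $(E_n)$ holds rationally. Clearing denominators, we get a map $u\colon F'\to F$ in $\MM(S,\Z)$ with $\alpha_0u=0$ whose cokernel is killed by an integer $m\geqslant1$. Let $v\colon F''\to F$ be the base change of $u$ along $m\colon F\to F$. Since $mF\subseteq\im(u)$, the map $v$ is an epimorphism. Moreover $m\alpha_0v=0$, so Lemma~\ref{killtorsion} applies to $\alpha_0v$.

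Conversely, suppose that $\Lambda_\Q\neq0$ and that $(S,\Lambda)$ satisfies $(E_n)$. Up to a scalar, a rational class has the form $\alpha_\Q$ for some $\alpha\colon F\to G[n]$ with $F$ and $G$ flat. Let $M\to F\otimes\Lambda$ be an epimorphism killing $\alpha\otimes\Lambda$. Rationalize it and pull it back along $F_\Q\to F\otimes\Lambda_\Q$. We get an epimorphism $M'\to F_\Q$ in $\Ind\MM(S,\Q)$. It kills $\alpha_\Q$ because $G_\Q\to G\otimes\Lambda_\Q$ has a retraction. Write $M'$ as a filtered colimit of objects of $\MM(S,\Q)$. One of them already surjects onto the compact object $F_\Q$.
\end{proof}

\begin{lemma}\label{killtorsion}
Let $M,N\in\MM(S,\Z)$ and let $n\geqslant2$. Any torsion element $\alpha$ of $\Hom(M,N[n])$ is killed by an epimorphism.
\end{lemma}

\begin{proof}
We may assume that $S$ is of finite type over $\Z$, that $M$ is flat, and that $m\alpha=0$ with $m$ a power of a prime $\ell$. Then $\alpha$ lifts to $(N/m)[n-1]$, so by adjunction it factors as
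\[M\to M/m\xrightarrow{\beta}(N/m)[n-1]\to N[n],\]
where $\beta$ is a map in $\D(S[1/\ell]_\et,\Z/m)$. The source of $\beta$ is a constructible sheaf and its target lies in negative degrees. Choose an epimorphism $u\colon e_!\Z/m\to M/m$ with $e\colon U\to S[1/\ell]$ \'etale. The class $\beta u\in\HH^0(U,(N/m)[n-1])$ vanishes locally, so we may assume it to be zero after replacing $U$ with a cover. The base change of $u$ along $M\to M/m$ then kills $\alpha$.
\end{proof}

\begin{proposition}\label{base}
Take $\Lambda=\Q$ and $n\geqslant2$.
\begin{enumerate}
\item Condition $(E_n)$ passes to cofiltered limits of schemes with affine transition maps.
\item It passes from $S$ to $T$ if $f\colon T\to S$ is an open immersion or is integral.
\item It holds for $S$ if it holds for the spectra of all the local rings of $S$.
\item If $f\colon T\to S$ is integral and surjective and $\real$ is an equivalence over $T$, then it is an equivalence over $S$.
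\end{enumerate}
\end{proposition}

\begin{proof}
The first point is continuity. Recall that an integral morphism is a cofiltered limit of finite morphisms of finite presentation \cite[Tag~09YZ]{stacks}. If $f$ is finite of finite presentation, then $f_*$ is t-exact, the counit $f^*f_*M\to M$ is an epimorphism for $M$ in the heart, and the unit is a monomorphism if $f$ is surjective. Indeed, these statements reduce to schemes of finite type over $\Z$, where they can be checked on realizations. In the same way $j_!$ is t-exact for an open immersion $j$.

For (2), we may assume by (1) that $f$ is an open immersion or is finite of finite presentation. Given $\alpha\colon M\to N[n]$ over $T$, kill $f_!\alpha$ by an epimorphism $M'\to f_!M$. Then $f^*M'\to f^*f_!M\to M$ is an epimorphism which kills $\alpha$.

For (3), let $\alpha\colon M\to N[n]$ be given over $S$. By continuity, there are a finite open cover $(j_a\colon U_a\to S)$ and epimorphisms $M_a\to j_a^*M$ killing $j_a^*\alpha$. Then $\bigoplus_aj_{a!}M_a\to M$ is an epimorphism which kills $\alpha$.

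For (4), kill $f^*\alpha$ by a monomorphism. By continuity, there are a finite surjective morphism $g$ of finite presentation and a monomorphism $g^*N\to N'$ killing $g^*\alpha$. The monomorphism $N\to g_*g^*N\to g_*N'$ kills $\alpha$.
\end{proof}

\section{\texorpdfstring{$1$}{1}-motives over a valuation ring}

This section contains the computation on which the positive results rest.

\begin{theorem}\label{valuation}
Let $\Lambda$ be a regular ring. Suppose that there is an integral surjective morphism $T\to S$ such that all the local rings of $T$ are valuation rings. Then $\real\colon\D^b(\MM(S,\Lambda))\to\DMo(S,\Lambda)$ is an equivalence.
\end{theorem}

\begin{proof}
By Propositions~\ref{coefficients} and~\ref{base}, we may assume that $\Lambda=\Q$ and that $S=\Spec V$ for a valuation ring $V$, with fraction field $K$. The local rings of the integral closure of $V$ in an algebraic closure of $K$ are valuation rings, so we may also assume that $K$ is algebraically closed. Intersecting $V$ with the algebraically closed subfields of finite transcendence degree over the prime field, we reduce to $V$ of finite rank.

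The space $S$ is now a finite chain. Its non-empty open subsets are the $U_x=\Spec\mathcal{O}_{S,x}$. These and the reduced closures $\overline{\{x\}}$ are spectra of valuation rings with algebraically closed fraction fields, and such rings are henselian. Consider the immersions
\[x\xrightarrow{j_x}\overline{\{x\}}\xrightarrow{i_x}S,\]
and let $j_{x+}\colon\hD(x,\Q)\to\hD(\overline{\{x\}},\Q)$ be the right adjoint of $j_x^*$.

Let $\alpha\colon M\to N[n]$ with $M,N\in\MM(S,\Q)$ and $n\geqslant2$. Embed each $x^*N$ in an injective object $I_x$ of $\Ind\MM(x,\Q)$, and put $J=\bigoplus_xi_{x*}j_{x+}I_x$. By Proposition~\ref{key} below, $J$ lies in the heart. The natural map $N\to J$ is a monomorphism, since it is one at every point. By (F5),
\[\Hom(M,J[n])=\bigoplus_x\Hom(x^*M,I_x[n])=0.\]
Write $J$ as a filtered colimit of objects $N'$ of $\MM(S,\Q)$ under $N$. All the maps $N\to N'$ are monomorphisms, and one of them kills $\alpha$ because $M$ is compact.
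\end{proof}

For the rest of the section, $S=\Spec V$ with $V$ of finite rank and $K$ algebraically closed. Let $j\colon\eta\to S$ be the generic point, and fix $\pi\in V$ with $V[1/\pi]=K$. The right adjoint $j_+$ of $j^*$ is left t-exact and preserves colimits; up to a twist, it is the analogue of the functor $\omega^1j_*$ of \cite{plh}. For $N\in\hD(\eta,\Q)$ and $x\in S$ we have
\begin{equation}\label{sections}
\Hom(\mot(U_x),j_+N[1])=\Hom(\Q_\eta,N[1]).
\end{equation}
Taking $U_x=S$, we get a natural map $\epsilon_N\colon\Hom(\Q_\eta,N[1])\otimes\Q_S\to\HH^1(j_+N)$.

\begin{constr}
Let $L$ be an algebraically closed extension of $K$ of transcendence degree $d\leqslant1$. Let $\mathcal{X}_L$ be the category of integral proper $S$-schemes $f_X\colon X\to S$ equipped with a dominant $S$-morphism $\Spec L\to X$. It is cofiltered: two objects are dominated by the closure of the image of $\Spec L$ in their product. Each $X$ is flat over $V$, hence of finite presentation with fibers of dimension at most $d$ \cite[Tags~053E and~0B2J]{stacks}. Using (F1), we define objects of $\hD(S,\Q)$ by
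\[P_L=\colim_{X\in\mathcal{X}_L^{\mathrm{op}}}f_{X*}\Q_X(1)[1],\qquad\Delta_L=\mathrm{cone}(P_L\to j_+j^*P_L).\]
The object $P_L$ lies in degrees $[-1,1]$, as one sees on realizations. The valuative criterion shows that $P_K=\Q_S(1)[1]$.
\end{constr}

\begin{proposition}\label{key}
Let $N\in\Ind\MM(\eta,\Q)$. Then $\HH^q(j_+N)=0$ for $q\geqslant2$, and $\epsilon_N$ is an epimorphism. In particular, $j_+N$ lies in the heart if $N$ is injective.
\end{proposition}

\begin{proof}
For $N\in\hD(\eta,\Q)$, put $T^1(N)=\coker(\epsilon_N)$, and $T^q(N)=\HH^q(j_+N)$ for $q\geqslant2$. These functors are additive and commute with filtered colimits. So it is enough to show that they vanish on $\MM(\eta,\Q)$. Let $0\to N'\to N\to N''\to0$ be exact there. The map $\Hom(\Q_\eta,N[1])\to\Hom(\Q_\eta,N''[1])$ is surjective by (F5). The long exact sequence for $j_+$ then shows that if all the $T^q$ vanish on $N'$ and $N''$, they vanish on $N$. We are left with $\Q$, with $\Q(1)$ and with abelian varieties.

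We have $j_+\Q_\eta=\Q_S$ by Lemma~\ref{artin} below, which settles the first case.

By the same lemma $\Delta_K$ lies in the heart. Hence $\HH^1(j_+\Q(1))=\Delta_K$, and the higher cohomology vanishes. For $x\in S$, the map
\[\Hom(\mot(U_x),j_+\Q(1)[1])\to\Hom(\mot(U_x),\Delta_K)\]
is surjective, because $\HH^2(U_x,\Q(1))=0$ by Lemma~\ref{proregular} below. Its target generates $x^*\Delta_K$ by Lemma~\ref{artin}. In view of \eqref{sections}, the map $\epsilon_{\Q(1)}$ is an epimorphism at every point.

Now let $L$ have transcendence degree $1$. Since $\Delta_L$ lies in the heart, $\HH^q(P_L)\to\HH^q(j_+j^*P_L)$ is an epimorphism for $q\geqslant1$. So $T^q(j^*P_L)=0$ for $q\geqslant2$. To get the same for $q=1$, it suffices by \eqref{sections} to show that for all $X\in\mathcal{X}_L$ and $x\in S$, the maps $\mot(U_x)\to f_{X*}\Q_X(1)[2]$ generate $x^*\HH^2(f_{X*}\Q_X(1))$. For $\ell$ invertible at $x$, the realization of this object is $\HH^2_\et(X_x,\Q_\ell(1))$, which has a basis indexed by the irreducible curves in $X_x$. Using Chern classes, it is enough to find for each such curve a line bundle on $X\times_SU_x$ which has positive degree on it and degree zero on the others.

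Choose a closed point $z$ of the curve which lies on no other component of $X_x$. Choose a function $g$ near $z$ which vanishes at $z$ but not on the whole curve. The zero scheme of $g$ is quasi-finite over $U_x$ at $z$. As $U_x$ is henselian, it has an open and closed part which is finite over $U_x$ and meets $X_x$ only at $z$. This part is an effective Cartier divisor on $X\times_SU_x$, and it has the required degrees. Thus all the $T^q$ vanish on $j^*P_L$.

Let $h\colon Y\to\eta$ be a smooth projective connected curve with $K(Y)\subseteq L$. If $K(Y)$ contains the function field of $X\in\mathcal{X}_L$, then $Y$ is the generic fiber of an object of $\mathcal{X}_L$ above $X$: take the closure of $Y$ in $X\times_S\mathbb{P}^r_S$ for some projective embedding. Hence $j^*P_L$ is the filtered colimit of the $h_*\Q_Y(1)[1]=\mot(Y)[-1]$ over these curves. The transition maps have retractions, given by traces divided by degrees. It follows that $T^q(\mot(Y)[-1])$ injects into $T^q(j^*P_L)=0$. Every abelian variety $A$ over $K$ is an isogeny factor of the Jacobian of some such $Y$, and $\Phi([0\to A])_\Q$ is then a retract of $\mot(Y)[-1]$. This settles the last case.

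If $N$ is injective, then $\Hom(\Q_\eta,N[1])=0$, so $\HH^q(j_+N)=0$ for all $q\geqslant1$.
\end{proof}

It remains to prove the two lemmas. We call a non-empty smooth $S$-scheme $C$ of relative dimension at most $1$ \emph{elementary} if its non-empty fibers are irreducible. They are then geometrically irreducible, as the residue fields of $S$ are algebraically closed. For $N\in\hD(S,\Q)$ we write $N(C)=\map(\mot(C),N)$. The next proof is a relative form of the standard way to deduce from de Jong's theorem that $V$ is a filtered colimit of regular rings.

\begin{lemma}\label{proregular}
Let $C$ be elementary, with image $U\subseteq S$.
\begin{enumerate}
\item We have $\RG(C,\Q)=\Q$ and $\HH^2(U,\Q(1))=0$.
\item The map $\Delta_L(U)\to\Delta_L(C)$ is an equivalence of complexes concentrated in degree $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Descend $C\to U\subseteq S$ to $C_0\to U_0\subseteq S_0$, where $S_0$ is the spectrum of a finitely generated subring of $V$ containing $\pi$, and $C_0\to U_0$ is smooth and surjective with geometrically irreducible fibers. Let $\mathcal{Y}$ be the category of separated $S_0$-schemes $Y$ of finite type equipped with an element of $\colim_{X\in\mathcal{X}_L^{\mathrm{op}}}\Hom_{S_0}(X,Y)$. It is cofiltered, and continuity gives
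\[\colim_{X\in\mathcal{X}_L^{\mathrm{op}}}\RG(C\times_SX,\Q(n))=\colim_{Y\in\mathcal{Y}^{\mathrm{op}}}\RG(C_0\times_{S_0}Y,\Q(n)).\]
The same holds for $U$, and for cohomology with supports in $\{\pi=0\}$.

The integral regular $Y$ are cofinal. Indeed, given $X\to Y$, let $Y'$ be an integral regular alteration \cite{dejong} of the reduced closure of the image. Since $L$ is algebraically closed, $\Spec L\to Y$ lifts to $Y'$. The reduced closure of the image of $\Spec L$ in $X\times_YY'$ is an object of $\mathcal{X}_L$ above $X$ which maps to $Y'$. We now restrict to such $Y$. As $Y$ has an $L$-point above $\eta$, the function $\pi$ is non-zero on $Y$ and $U_0\times_{S_0}Y$ is not empty. So $C_0\times_{S_0}Y$ is integral and regular.

Taking $L=K$, we get $\RG(C,\Q)=\Q$ from (F6). For the second claim of (1) we may assume that $U=S$. Then $\HH^2(S,\Q(1))$ is the colimit of the $\mathrm{Pic}(Y)_\Q$. It is zero because $S\to Y$ factors through every open neighborhood of the image of the closed point.

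For general $L$ we get
\[\Delta_L(C)=\colim_Y\RG_{\{\pi=0\}}(C_0\times_{S_0}Y,\Q(1))[2].\]
By (F6), each term is the space of $\Q$-divisors supported on $\{\pi=0\}$, placed in degree $0$. The map $C_0\times_{S_0}Y\to U_0\times_{S_0}Y$ is smooth and surjective with irreducible fibers, so pulling back along it is a bijection on such divisors. This proves (2).
\end{proof}

\begin{lemma}\label{artin}
We have $j_+\Q_\eta=\Q_S$. For every $x\in S$, the natural map $\Delta_L(U_x)\otimes\Q_x\to x^*\Delta_L$ is an equivalence. In particular $\Delta_L$ lies in the heart.
\end{lemma}

\begin{proof}
We first show that the $\mot(C)$ with $C$ elementary generate $\hD(S,\Q)$. Let $C$ be smooth of relative dimension at most $1$, and let $c\in C$. For $y\in S$, the scheme $C\times_S\overline{\{y\}}$ is normal, so at most one component of $C_y$ has $c$ in its closure. Remove the closures of the components which do not, for all $y$. This leaves an elementary open neighborhood of $c$. Non-empty open subsets of an elementary scheme are elementary, so Mayer--Vietoris gives the claim.

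Lemma~\ref{proregular}(1), applied to $V$ and to $K$, now shows that $\Q_S\to j_+\Q_\eta$ is an equivalence.

Let $\mathcal{A}$ be the localizing subcategory generated by the $\mot(U_x)$. It is also generated by the $i_{y*}\Q$. Any $B\in\mathcal{A}$ has the following two properties:
\[B(U)\xrightarrow{\sim}B(C)\ \text{ for $C$ elementary with image $U$},\qquad B(U_x)\otimes\Q_x\xrightarrow{\sim}x^*B\ \text{ for $x\in S$}.\]
Indeed, they are stable under colimits and shifts, and they hold for $B=i_{y*}\Q$ by Lemma~\ref{proregular}(1) over $\overline{\{y\}}$. Let $B\to\Delta_L$ be the counit for the right adjoint to the inclusion of $\mathcal{A}$. It is an equivalence when evaluated on the $U_x$. By the first property and Lemma~\ref{proregular}(2), it is one on all elementary schemes. Therefore $\Delta_L\in\mathcal{A}$, and $\Delta_L$ has the second property. So $x^*\Delta_L$ lies in the heart for all $x$. The finitely many functors $x^*$ are t-exact, and jointly conservative by localization, which finishes the proof.
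\end{proof}

\section{The derived category of the heart}

We can now decide when $\real$ is an equivalence over a noetherian scheme, and say what remains true when it is not.

\begin{theorem}\label{dimension}
Let $S$ be a noetherian scheme and let $\Lambda$ be a regular ring. If $\dim S\leqslant1$ or $\Lambda_\Q=0$, then $\real$ is an equivalence. Otherwise, there are $M,N\in\MM(S,\Lambda)$ for which
\[\mathrm{Ext}^2_{\MM(S,\Lambda)}(M,N)\to\Hom_{\DMo(S,\Lambda)}(M,N[2])\]
is not surjective, and $\real$ is not essentially surjective.
\end{theorem}

\begin{proof}
If $\Lambda_\Q=0$, use Proposition~\ref{coefficients}. If $\dim S\leqslant1$, the local rings of the normalization of $S_{\mathrm{red}}$ are fields or discrete valuation rings by the Krull--Akizuki theorem, so Theorem~\ref{valuation} applies.

Suppose that $\dim S\geqslant2$ and $\Lambda_\Q\neq0$. We claim that $(E_2)$ fails, and by Proposition~\ref{coefficients} it is enough to see this for $\Lambda=\Q$. Some local ring of $S$ has a quotient $R$ which is a domain of dimension $2$. Lemma~\ref{loop} below gives a normal integral scheme $T$, integral over $\Spec R$, and a non-zero map $\alpha\colon\Q_T\to\Q_T[2]$. If $S$ satisfied $(E_2)$, so would $T$ by Proposition~\ref{base}(1) and~(2). Then $\alpha$ would be killed by an epimorphism, with kernel $M''$ say, and would factor through a map $M''[1]\to\Q_T[2]$. Such a map is zero by Lemma~\ref{injective} below. This proves the claim.

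So, with coefficients $\Lambda$, there is a map $\beta\colon M\to N[2]$ which no epimorphism kills. It does not come from a Yoneda extension. Its fiber is not in the essential image of $\real$, for otherwise $\beta$ would be the image of the connecting map of a truncation triangle.
\end{proof}

\begin{lemma}\label{injective}
Let $T$ be a separated normal integral scheme. Then $\Hom(M,\Q_T[1])=0$ for all $M\in\MM(T,\Q)$. In particular $\HH^1(T,\Q)=0$.
\end{lemma}

\begin{proof}
Write $T$ as a limit of separated integral schemes of finite type over $\Z$, with dominant affine transition maps. It is also the limit of their normalizations. By continuity we may thus assume $T$ to be of finite type over $\Z$. We must show that any monomorphism $u\colon\Q_T\to N$ in $\MM(T,\Q)$ has a retraction.

At the generic point $\eta$, the object $N$ is given by a Deligne $1$-motive $[L\to G]$, and $u$ induces a non-zero map $\Q\to L_\Q$. By Maschke's theorem, $u_\eta$ has a retraction $r\colon N_\eta\to L_\Q\to\Q$. Let $g\colon Y\to T$ be an integral regular alteration, with generic point $\xi$. For every $N'\in\DMo(Y,\Q)$ we have
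\[\map(N',\Q_Y)\xrightarrow{\sim}\map(N'_\xi,\Q_\xi).\]
Indeed, for $N'=\mot(C)$ this follows from (F6) and the equality $\pi_0(C)=\pi_0(C_\xi)$. So $r$ gives a retraction $r_Y\colon g^*N\to\Q_Y$ of $g^*u$.

Let $\ell$ be such that $T[1/\ell]$ is not empty. The map $r$ is defined on a dense open subset, and $R^0j_*\Q_\ell=\Q_\ell$ for any dense open immersion $j$ into the normal scheme $T[1/\ell]$. Hence $\rho_\ell(r)$ extends to a map $\rho_\ell(N)\to\Q_\ell$ over $T[1/\ell]$. Its pullback to $Y[1/\ell]$ is $\rho_\ell(r_Y)$, because a map to a constant sheaf on an irreducible scheme is determined by its generic stalk. The two pullbacks of $r_Y$ to $Y\times_TY$ therefore have the same realizations. They are equal, since the $\rho_\ell$ are exact and jointly conservative on the heart. There are no maps of negative degree between objects of the heart, so h-descent shows that $r_Y$ descends to a retraction of $u$.
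\end{proof}

\begin{lemma}\label{loop}
Let $R$ be a noetherian local domain of dimension $2$ with fraction field $K$. There is a quadratic extension $L/K$ such that the normalization $T$ of $\Spec R$ in $L$ satisfies $\HH^2(T,\Q)\neq0$.
\end{lemma}

\begin{proof}
The normalization of a noetherian domain of dimension at most $2$ in a finite extension of its fraction field is noetherian \cite[Theorems~33.2 and~33.12]{nagata}. All the schemes below are therefore noetherian.

Let $B$ be the blow-up of $\Spec R$ along a system of parameters. It is integral of dimension $2$, and $B\to\Spec R$ is an isomorphism away from the closed point. The closed fiber is a projective line, because parameters are analytically independent. Let $B^\nu$ be the normalization of $B$. Choose an irreducible component $E_0$ of its closed fiber which dominates this line. Let $\xi$ be the generic point of $E_0$, and let $a\neq b$ be closed points of $E_0$. Then $\xi$ has codimension $1$ in $B^\nu$, while $a$ and $b$ have codimension $2$. So we can choose points $\delta_a$ and $\delta_b$ of codimension $1$, distinct from each other and from $\xi$, which specialize to $a$ and $b$ respectively.

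By weak approximation, there is a monic quadratic polynomial over $K$ which is Eisenstein at $\delta_a$ and $\delta_b$ and reduces to $t^2+t$ at $\xi$. It defines a Galois extension $L/K$, which is totally ramified at $\delta_a$ and $\delta_b$ and split at $\xi$. Let $X$ be the normalization of $B$ in $L$, and let $E$ be its closed fiber. The Galois group acts trivially on the residue field of the point above $\delta_a$, hence on the closure of this point. It therefore fixes a point $a'$ above $a$. As it acts transitively on the fibers of $X\to B^\nu$, the point $a'$ is the only one above $a$. Likewise there is a single point $b'$ above $b$. The closures $E_1$ and $E_2$ of the two points above $\xi$ both surject onto $E_0$. They are thus distinct components of the curve $E$, and both contain $a'$ and $b'$.

Let $E'$ be the union of the components of $E$ other than $E_1$. The set $E_1\cap E'$ is finite and discrete, and we have an exact sequence
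\[\HH^0(E_1,\Q)\oplus\HH^0(E',\Q)\to\HH^0(E_1\cap E',\Q)\to\HH^1(E,\Q).\]
A function in the image of the first map takes the same value at $a'$ and $b'$, since $E_1$ and $E_2\subseteq E'$ are connected. Hence $\HH^1(E,\Q)\neq0$.

Let $Z\subseteq T$ be the closed fiber, a finite set of closed points. The map $X\to B\times_RT$ is integral, and is an isomorphism above $T\setminus Z$. So $X$ is a limit, with affine transition maps, of proper $T$-schemes which are isomorphic to $T$ outside $Z$. By cdh descent and continuity, we get an exact sequence
\[\HH^1(X,\Q)\oplus\HH^1(Z,\Q)\to\HH^1(E,\Q)\to\HH^2(T,\Q).\]
Its first term vanishes by Lemma~\ref{injective} and (F6), so $\HH^2(T,\Q)\neq0$.
\end{proof}

The class that we have just built vanishes on a modification of $T$. Our last result shows that the whole difference between the two categories disappears in the same way.

\begin{theorem}\label{cdh}
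Let $S$ be a noetherian scheme of finite dimension and let $\Lambda$ be a regular ring. On $S$-schemes of finite type, $\real$ exhibits $\DMo(-,\Lambda)$ as the cdh sheafification of the presheaf of $\infty$-categories $\D^b(\MM(-,\Lambda))$.
\end{theorem}

\begin{proof}
A cdh cover has sections over the strata of a finite stratification. By localization, a geometric motive which is cdh-locally a $1$-motive is therefore a $1$-motive. With (F1) and continuity, this shows that $\DMo(-,\Lambda)$ is a cdh sheaf.

The cdh $\infty$-topos of $S$ is hypercomplete \cite[Corollary~2.4.16]{ehik}, and the spectra of henselian valuation rings over $S$ form a conservative family of points \cite{gk}. The functor $\D^b$ commutes with filtered colimits of abelian categories along exact functors, so both presheaves satisfy continuity. Their stalks at such a point are thus their values on the valuation ring, where $\real$ is an equivalence by Theorem~\ref{valuation}. Applying this to the presheaves of spaces $\mathrm{Map}([n],-)$ for $n\geqslant0$, we see that $\real$ becomes an equivalence after sheafification.
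\end{proof}

\end{document}
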